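\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\fk}{\mathbf{k}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\hZ}{\widehat{Z}}

\title{A ten-vertex Golod complex that is not stably homotopy Golod}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P15, 13F55}
\keywords{Stanley-Reisner ring, Golod, moment-angle complex, complex projective plane}

\begin{document}

\begin{abstract}
Iriye and Yano found a Golod simplicial complex that is not stably homotopy Golod and whose
moment-angle complex is torsion free. We give a short proof of their theorem by attaching one cone
to the nine-vertex complex projective plane. The full subcomplexes of the result have no cohomology
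in odd degrees, and this gives both the Golod property and the absence of torsion.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a simplicial complex with vertex set $[m]=\{1,\dots,m\}$, and let $\fk$ be a field.
The \emph{Stanley-Reisner ring} $\fk[K]$ is obtained from $\fk[v_1,\dots,v_m]$ by setting
$\prod_{i\in\sigma}v_i=0$ for every non-face $\sigma$. Its Koszul complex
\[
R(K)=\Lambda[u_1,\dots,u_m]\otimes\fk[K],\qquad du_i=v_i,\quad dv_i=0,
\]
has homology $\Tor^{\fk[v_1,\dots,v_m]}_*(\fk[K],\fk)$. Here $u_i$ has homological degree $1$,
$v_i$ has homological degree $0$, and both have the $i$-th unit vector of $\Z^m$ as multidegree.
One calls $K$ \emph{Golod over $\fk$} if all products and higher Massey products of classes of
positive homological degree are trivial, and \emph{Golod} if this holds for every field. The
condition goes back to Golod's work \cite{G} on Poincar\'e series; see \cite[\S5.2]{Av}.

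The topological counterpart of $R(K)$ is the \emph{moment-angle complex}
\[
Z_K=\bigcup_{\sigma\in K}\{z\in(D^2)^m\mid z_i\in S^1\text{ for all }i\notin\sigma\}.
\]
Both are described by the full subcomplexes $K_I=\{\sigma\in K\mid\sigma\subset I\}$. The first
formula below is due to Hochster, and the second to Baskakov, Buchstaber and Panov and to Franz.
Proofs of both can be found in \cite[\S\S3.2, 4.5]{BP}.

\begin{theorem}[\cite{H,BBP,Fr}]\label{hochster}
The homology of $R(K)$ is concentrated in the multidegrees that are indicator vectors of subsets
$I\subset[m]$, and
\[
H_i(R(K))_I\cong\tilde H^{|I|-i-1}(K_I;\fk),\qquad
H^n(Z_K;\Z)\cong\bigoplus_{I\subset[m]}\tilde H^{n-|I|-1}(K_I;\Z).
\]
The reduced cohomology of $K_\emptyset$ is the coefficient ring, placed in degree $-1$.
\end{theorem}

The decomposition of $H^*(Z_K)$ is realized by a splitting of $\Sigma Z_K$. Base $D^2$ at
$1\in S^1$. For $\emptyset\neq I\subset[m]$, let $\hZ_{K_I}$ be the image of $Z_{K_I}$ in the smash
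product of $|I|$ copies of $D^2$, and let $q_I\colon Z_K\to Z_{K_I}\to\hZ_{K_I}$ be the projection.

\begin{theorem}[{\cite[Theorem 2.10]{BBCG}}]\label{bbcg}
The sum of the maps $\Sigma q_I$ is a homotopy equivalence
$\Sigma Z_K\to\bigvee_{\emptyset\neq I\subset[m]}\Sigma\hZ_{K_I}$.
\end{theorem}

For many Golod complexes $Z_K$ is itself a suspension \cite{GT,IK19}, and it was natural to ask
whether this is always so. The products in $H_*(R(K))$ are induced by the inclusions into joins
\[
\iota_{I,J}\colon K_{I\cup J}\to K_I*K_J\qquad(I,J\neq\emptyset,\ I\cap J=\emptyset).
\]
Following Iriye and Kishimoto \cite{IK19}, $K$ is called \emph{stably homotopy Golod} if every
$|\iota_{I,J}|$ is stably null homotopic and the higher Massey products are trivial over every
field. They showed that this holds whenever $Z_K$ is a suspension. The next theorem therefore
answers the question in the negative. A space is \emph{torsion free} if its integral homology has
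no torsion.

\begin{theorem}[Iriye and Yano {\cite[Theorem 1.3]{IY}}]\label{main}
Some Golod simplicial complex $K$, with $Z_K$ torsion free, fails to be stably homotopy Golod.
\end{theorem}

The example in \cite{IY} is the Alexander dual of a complex on $55$ vertices, assembled from the
mapping cylinder of a simplicial Hopf map \cite{MS}. Its Golodness comes from a criterion for
Alexander duals of unions, and its torsion freeness from a computation of links with a list of
facets. Iriye and Kishimoto \cite{IK21} later gave a much simpler Golod complex for which $Z_K$ is
not a suspension. That complex triangulates the Moore space $S^1\cup_4e^2$ and the argument depends
on its torsion, so it does not give Theorem~\ref{main}.

We prove Theorem~\ref{main} with a complex on ten vertices, obtained by attaching a cone to
K\"uhnel's triangulation $T$ of $\CP^2$. The main observation is that its non-empty full
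subcomplexes have no cohomology in odd degrees. This excludes products, higher Massey products and
torsion together, and no list of faces is needed.

Several ideas come from earlier work. Realizing the Hopf map as one of the maps $\iota_{I,J}$, and
detecting it by $Sq^2$, is the strategy of \cite{IY}. Before that, Katth\"an \cite{Ka} had used two
non-adjacent cone vertices to realize a map of prescribed degree in the same way. The complex $T$ was
studied in this context by Limonchenko \cite{Li}, who showed that it is Golod and that $Z_T$ is
torsion free but not a wedge of spheres. It is not itself a counterexample, since he also showed
that $Z_T$ is a suspension. Lemma~\ref{pairs} is a relative form of the duality argument for the
tightness of neighborly triangulations \cite{Ku}, and Lemma~\ref{parity} rests on the usual count
of degrees in a Massey product, as in \cite[\S2]{Ka}.

Section 2 defines the complex and states the results. Section 3 contains the two lemmas, and the
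last two sections contain the proofs of the results.

\section{Results}

For a simplicial complex $L$ and a new vertex $x$, we write $L*x$ for the cone on $L$ with apex
$x$. If $L=\{\emptyset\}$, then $|L|$ is empty and $|L*x|$ is a point. The full simplex on a set $I$
is denoted by $\Delta^I$. We start from the following classical triangulation.

\begin{theorem}[K\"uhnel; see \cite{KB,KL}]\label{kuhnel}
There is a simplicial complex $T$ on $[9]$ such that $|T|$ is homeomorphic to $\CP^2$ and any three
vertices span a face.
\end{theorem}

We use no other property of $T$. Let $X=T_{[8]}$ be the complex obtained by deleting the vertex $9$,
and define a simplicial complex on $[10]$ by
\[
K=T\cup(X*10).
\]
In algebraic terms, $\fk[K]=\fk[T][v_{10}]/(v_9v_{10})$. From now on $K$ denotes this complex.
Theorem~\ref{main} is a consequence of the following.

\begin{theorem}\label{example}
The complex $K$ is Golod, the map $|\iota_{[8],\{9,10\}}|$ is not stably null homotopic, and $Z_K$
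is torsion free.
\end{theorem}

\begin{corollary}\label{nonsusp}
$Z_K$ is not a co-H-space. In particular, it does not have the homotopy type of a suspension.
\end{corollary}

\section{Preliminaries for the proof of Theorem \ref{example}}

\subsection{Duality}

We use Poincar\'e duality in the following form \cite[Theorem 6.2.17]{S}. If $B\subset A$ are
subcomplexes of a triangulated closed oriented $n$-manifold $M$, then
\[
H^p(A,B;\fk)\cong H_{n-p}(|M|-|B|,\,|M|-|A|;\fk).
\]
For $I\subset[9]$, put $I^c=[9]-I$. Shrinking the barycentric coordinates indexed by $I$ to zero,
and rescaling the others, gives a deformation retraction of $|T|-|T_I|$ onto $|T_{I^c}|$. Hence, by
the five lemma,
\begin{equation}\label{duality}
H^p(T_J,T_I;\fk)\cong H_{4-p}(T_{I^c},T_{J^c};\fk)\qquad\text{for }I\subset J\subset[9].
\end{equation}

\begin{lemma}\label{pairs}
For every field $\fk$ and all $I\subset J\subset[9]$, we have $H^p(T_J,T_I;\fk)=0$ when $p$ is odd.
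\end{lemma}

\begin{proof}
Since $\dim T=4$, only $p=1$ and $p=3$ need to be considered. The pairs $(T_J,T_I)$ and
$(\Delta^J,\Delta^I)$ have the same $2$-skeleton, and each of the two simplices is contractible or
empty. Therefore
\[
H_1(T_J,T_I;\fk)=H_1(\Delta^J,\Delta^I;\fk)=0,
\]
which settles $p=1$. The same vanishing for $J^c\subset I^c$ settles $p=3$, by \eqref{duality}.
\end{proof}

\subsection{Massey products}

For $a$ of homological degree $|a|$, put $\bar a=(-1)^{|a|+1}a$. Suppose that to every finite
non-empty sequence $a_1,\dots,a_n$ of homogeneous Koszul homology classes of positive degree we can
assign a chain $\mu(a_1,\dots,a_n)$ of degree $\sum_i|a_i|+n-1$, so that $\mu(a)$ is a cycle
representing $a$ and
\begin{equation}\label{massey}
d\mu(a_1,\dots,a_n)=\sum_{i=1}^{n-1}\overline{\mu(a_1,\dots,a_i)}\,\mu(a_{i+1},\dots,a_n)
\qquad(n\geq2).
\end{equation}
Then the chains $\mu(a_i,\dots,a_j)$ form a defining system for $\langle a_1,\dots,a_n\rangle$, and
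\eqref{massey} says that the resulting cycle is a boundary. Thus all products and higher Massey
products are trivial, and the complex is Golod over $\fk$. Such a $\mu$ is known as a
\emph{trivial Massey operation} \cite[\S5.2]{Av}.

\begin{lemma}\label{parity}
Let $L$ be a simplicial complex on $[m]$ such that $\tilde H^p(L_I;\fk)=0$ for all odd $p$ and all
non-empty $I\subset[m]$. Then $L$ is Golod over $\fk$.
\end{lemma}

\begin{proof}
Define the \emph{weight} of a monomial in $R(L)$ to be its total degree in $v_1,\dots,v_m$. Weights
add under multiplication, and $d$ raises the weight by one. Let $O\subset R(L)$ be the span of the
monomials of odd weight.

A monomial of multidegree $I$ and homological degree $i$ has weight $|I|-i$. By
Theorem~\ref{hochster}, the homology of $R(L)$ in weight $w$ is therefore
$\bigoplus_I\tilde H^{w-1}(L_I;\fk)$. By hypothesis, the only homology of even weight is spanned by
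the unit. So every class of positive homological degree has a representative in $O$, and every cycle
of positive even weight is the boundary of an element of $O$.

We construct $\mu$ with values in $O$, by induction on $n$. For $n=1$, choose representatives in
$O$. For $n\geq2$, let $z$ be the right-hand side of \eqref{massey}, which involves only shorter
sequences. It is a cycle: by \eqref{massey} for those sequences, each term
\[
\mu(a_1,\dots,a_i)\,\overline{\mu(a_{i+1},\dots,a_j)}\,\mu(a_{j+1},\dots,a_n)\qquad(1\leq i<j<n)
\]
occurs twice in $dz$, with opposite signs. As $z$ is a sum of products of two elements of $O$, all
its components have positive even weight. Hence $z=dy$ for some $y\in O$ of the required homological
degree, and we set $\mu(a_1,\dots,a_n)=y$.
\end{proof}

\section{Proof of Theorem \ref{example}}

We first show that, for every field $\fk$,
\begin{equation}\label{even}
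\tilde H^p(K_S;\fk)=0\qquad\text{for all odd $p$ and all non-empty $S\subset[10]$.}
\end{equation}
If $10\notin S$, then $K_S=T_S$, and we apply Lemma~\ref{pairs} to the pair $(T_S,T_\emptyset)$. If
$10\in S$, put $J=S\cap[9]$ and $I=S\cap[8]$. Then $K_S$ is the union of $T_J$ and the cone $T_I*10$,
which meet in $T_I$. Thus
\begin{equation}\label{excision}
\tilde H^p(K_S;\fk)\cong H^p(K_S,T_I*10;\fk)\cong H^p(T_J,T_I;\fk),
\end{equation}
and Lemma~\ref{pairs} applies again.

\subsection{$K$ is Golod}

By \eqref{even}, the hypothesis of Lemma~\ref{parity} holds for $K$ over every field.

\subsection{$K$ is not stably homotopy Golod}

We have $K_{[8]}=X$, and $K_{\{9,10\}}$ consists of two points. So $\iota=\iota_{[8],\{9,10\}}$ is
the inclusion
\[
K=T\cup(X*10)\ \hookrightarrow\ (X*9)\cup(X*10)=\Sigma X.
\]
The cone $X*9$ is contractible and meets $K$ in $T$. Hence the mapping cone of $|\iota|$ is
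\[
C\simeq|\Sigma X|/|K|=|X*9|/|T|\simeq\Sigma\CP^2.
\]
In particular, $Sq^2$ acts non-trivially on the mod $2$ cohomology of every suspension of $C$.

On the other hand, $|X|$ is a deformation retract of the complement of the vertex $9$ in $|T|$, so
$|X|\simeq\CP^2-\mathrm{pt}\simeq S^2$. By \eqref{excision},
\[
\tilde H^*(K;\Z/2)\cong H^*(T,X;\Z/2)\cong H^*(\CP^2,\CP^2-\mathrm{pt};\Z/2),
\]
which is concentrated in degree $4$. If $\Sigma^r|\iota|$ were null homotopic for some $r$, we would
have
\[
\Sigma^rC\simeq S^{r+3}\vee\Sigma^{r+1}|K|.
\]
Each wedge summand has its reduced mod $2$ cohomology in a single degree, so $Sq^2$ would act
trivially. This contradiction shows that $|\iota|$ is not stably null homotopic.

\subsection{$Z_K$ is torsion free}

Suppose that $H_i(K_S;\Z)$ has an element of prime order $\ell$. Then $i\geq1$, and by the universal
coefficient theorem both $\tilde H^i(K_S;\Z/\ell)$ and $\tilde H^{i+1}(K_S;\Z/\ell)$ are non-zero.
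This contradicts \eqref{even}. So the integral homology and cohomology of every $K_S$ are torsion
free. By Theorem~\ref{hochster} the same holds for $H^*(Z_K;\Z)$, and hence for $H_*(Z_K;\Z)$.
This finishes the proof of Theorem~\ref{example}, and with it that of Theorem~\ref{main}. \qed

\section{Proof of Corollary \ref{nonsusp}}

The corollary follows from Theorem~\ref{example} by the results of \cite{IK19}; see also \cite{BG}.
For completeness we give the direct argument from Theorem~\ref{bbcg}.

Let $L$ be a simplicial complex on $[10]$. The space
\[
\{t\in[0,1]^{10}\mid\{i\mid t_i\neq0\}\in L\}
\]
is a cone with apex $0$. Its base consists of the points with some coordinate equal to $1$, and is
identified with $|L|$ by radial projection. Writing $(D^2,S^1)=([0,1]\wedge S^1,\{0,1\}\wedge S^1)$,
with $[0,1]$ based at $1$, we obtain
\[
\hZ_L\cong(\mathrm{Cone}|L|/|L|)\wedge S^{10}\simeq\Sigma^{11}|L|,
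\]
naturally with respect to inclusions of complexes on $[10]$. With $I=[8]$ and $J=\{9,10\}$, the map
$\Sigma^{11}|\iota_{I,J}|$ is thus identified with the inclusion
\[
j\colon\hZ_K\to\hZ_{K_I*K_J}=\hZ_{K_I}\wedge\hZ_{K_J}.
\]
The composite $j\circ q_{[10]}$ sends $z$ to $q_I(z)\wedge q_J(z)$, so it factors through the reduced
diagonal $Z_K\to Z_K\wedge Z_K$. If $Z_K$ were a co-H-space, the reduced diagonal would be null
homotopic, and so would $j\circ q_{[10]}$. By Theorem~\ref{bbcg}, $\Sigma q_{[10]}$ has a right
homotopy inverse. Hence $\Sigma j$, that is $\Sigma^{12}|\iota_{I,J}|$, would be null homotopic,
contrary to Theorem~\ref{example}. \qed

\end{document}
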